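# A short proof of weak-norm stability for Brenier potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Sanz, Mordant and Sheng bounded the distance between two Brenier potentials by a weak dual norm of the difference of their targets, plus a higher-order Wasserstein term. Their proof rests on a $W^{2,\mathrm{BMO}}$ estimate obtained from boundary asymptotics of a Neumann Green function. We replace that analysis by one reflection and two scalar recursions. The same argument gives the $L^1$ and $L^q$ inequalities in every dimension, under weaker smoothness assumptions. We also give a short derivation of the resulting rates and central limit theorem.

## 1. Statement and background

Fix $d\ge1$ and $d<p\le\infty$. Let $q$ be the conjugate exponent of $p$, and put $\gamma=1-d/p\in(0,1]$. For $0<t\le1$ define

$$
\omega(t)=t^\gamma\quad(p<\infty),\qquad\qquad \omega(t)=t\log(e/t)\quad(p=\infty).
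$$

Set $\omega(0)=0$, and $\omega(t)=1$ for $t\ge1$. Then $\omega$ is concave and nondecreasing. In particular $\omega(st)\le s\,\omega(t)$ for $s\ge1$, and $t\le\omega(t)$ for $t\le1$.

For a $C^1$ function $f$ on an open set $D$, and a finite signed measure $\sigma$ on $\mathbb R^d$, let

$$
\|f\|_{\omega,D}=\sup_D|f|+\sup_D|\nabla f|+\sup_{x\ne y\in D}\frac{|\nabla f(x)-\nabla f(y)|}{\omega(|x-y|)},
\qquad
\|\sigma\|_*=\sup_{\|f\|_{\omega,\mathbb R^d}\le1}\Big|\int f\,d\sigma\Big|.
$$

We make the following assumptions.

- $\Omega\subset\mathbb R^d$ is bounded, open and connected, with $C^{1,1}$ boundary.
- $\mu$ is a probability measure on $\Omega$ whose density, also written $\mu$, is at least $\lambda>0$.
- $\varphi:\mathbb R^d\to\mathbb R$ is $\kappa$-strongly convex, and is $C^2$ on $\Omega$.
- On $\Omega$, both $\mu$ and $\nabla^2\varphi$ are bounded by $K$ and $K$-Lipschitz.

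Constants $C$ depend only on $d,p,\Omega,\kappa,\lambda,K$, unless stated otherwise.

**Theorem 1.** *Let $\tilde\varphi:\mathbb R^d\to(-\infty,\infty]$ be convex, with $\tilde\varphi|_\Omega\in H^1(\Omega)$. Put $\nu=(\nabla\varphi)_\#\mu$, $\tilde\nu=(\nabla\tilde\varphi)_\#\mu$ and $W=W_2(\tilde\nu,\nu)$. Then*

$$
\min_{a\in\mathbb R}\|\tilde\varphi-\varphi-a\|_{L^q(\mu)}\le C\big(\|\tilde\nu-\nu\|_*+W\omega(W)\big).
$$

### Previous work

González-Sanz, Mordant and Sheng [GMS, Theorem 2.1] proved this inequality assuming $\partial\Omega\in C^{2,\alpha}$, $\mu\in C^{1,\alpha}$, $\varphi\in C^{3,\alpha}$, and that both gradients take values in a ball $B_R$.

Theorem 1 contains both of their inequalities, with their dependence of constants. The case $p=\infty$ is their $L^1$ bound. The case $p<\infty$ is their $L^q$ bound, for all $1<q<d/(d-1)$, or all $1<q<\infty$ when $d=1$. Indeed, our truncated $\omega$ is at most their modulus, and restricting test functions to $B_R$ bounds $\|\tilde\nu-\nu\|_*$ by $d$ times their dual norm.

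Their proof tests the linearized transport equation against the solution of a Neumann problem. Nearly all the work, in their Appendices B–D, concerns the regularity of that solution. Starting from $W^{2,p}$ and Schauder theory, they construct the Green function and compare two of its derivatives with explicit kernels, in the interior and at the boundary. They deduce a BMO bound on the Hessian. They then obtain a modulus of continuity for the gradient from the John–Nirenberg inequality and an Orlicz–Sobolev embedding.

I know of no other proof. In later related work, Kono [Ko] uses the same operator to study scalar functionals. Letrouit and Manole [LM] prove bounds of first order in $W_2$, for classes of log-concave sources, without smoothness of the potentials.

### What is new

The contribution is the proof in Sections 2 and 3. It keeps the duality argument of [GMS], but proves the required regularity from scratch, using only first derivatives of the solution. It uses no Green function, singular integral, BMO space, Schauder estimate or $W^{2,p}$ estimate.

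Two observations make it short.

1. Coefficients need only be controlled relative to a single base point. This control survives reflection across the flattened boundary, wherever the base point lies. Interior and boundary points are therefore treated together.
2. The mean oscillation of a harmonic function contracts by a factor $1/2$ when the radius is halved. Summing the errors over dyadic scales gives $\omega$ directly, including the logarithm at $p=\infty$.

As by-products, the smoothness assumptions are weakened and $R$ disappears. Section 4, which is not needed for Theorem 1, recovers the rates and central limit theorem of [GMS], with smaller logarithmic factors for $d\ge4$.

The tools are classical, and I do not claim Proposition 2 below as a new regularity theorem. The iteration is Campanato's [Ca]; see [HL, Chapter 3], and [DLK] for conormal problems. Wang [Wa] obtains log-Lipschitz estimates for the Poisson equation by dyadic harmonic comparison. Estimate (4) is due to Manole, Balakrishnan, Niles-Weed and Wasserman [MBNW, Theorem 6]. We reprove it by a coupling argument in the spirit of [Gi, LN].

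### Standard facts used

Besides Lax–Milgram and basic Sobolev space theory, we use three facts.

**(F1) Lipschitz domains.** Any $x,y\in\Omega$ are joined in $\Omega$ by a path of length at most $C|x-y|$. Also $|\Omega\cap B_r(x)|\ge r^d/C$ for $x\in\Omega$ and $r\le\operatorname{diam}\Omega$.

**(F2) Harmonic expansion** [ABR, Chapter 5]. A harmonic function on $B_r=B_r(0)$ is a locally uniformly convergent sum of homogeneous harmonic polynomials. Terms of different degrees are orthogonal on spheres centred at $0$.

Write $[w]_s=\big(|B_s|^{-1}\int_{B_s}|w|^2\big)^{1/2}$. If $w\in L^2(B_r;\mathbb R^d)$ is harmonic, the expansion gives $c_j\ge0$ such that

$$
[w-b]_s^2=|w(0)-b|^2+\sum_{j\ge1}c_js^{2j}\qquad(b\in\mathbb R^d,\ 0<s\le r).
$$

Hence, for every $b$,

$$
[w]_{r/2}\le[w]_r,\qquad [w-w(0)]_{r/2}\le\tfrac12[w-b]_r. \tag{1}
$$

**(F3) Whitney's extension theorem** ([Gl]; [St, Chapter VI]). Let $E\subset\mathbb R^d$. Suppose $f_0:E\to\mathbb R$ and $f_1:E\to\mathbb R^d$ are bounded by $M$ and satisfy, for all $x,y\in E$,

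$$
|f_1(y)-f_1(x)|\le M\omega(|y-x|),\qquad |f_0(y)-f_0(x)-f_1(x)\cdot(y-x)|\le M|y-x|\,\omega(|y-x|).
$$

Then there is $f$ with $\|f\|_{\omega,\mathbb R^d}\le C(d)M$ such that $f=f_0$ and $\nabla f=f_1$ on $E$. (The proof in [GMS] also uses a Whitney-type extension.)

## 2. Proof of Theorem 1

Put $A=\mu\,(\nabla^2\varphi)^{-1}$. This matrix field is symmetric, Lipschitz and uniformly elliptic. Let $L^p_0$ denote the functions in $L^p(\Omega)$ with zero integral.

We have $H^1(\Omega)\subset L^q(\Omega)$, since either $q\le2$ or $d=1$. By Lax–Milgram and Poincaré's inequality, each $h\in L^p_0$ therefore determines a unique $u=u_h\in H^1(\Omega)$ with zero integral such that

$$
\int_\Omega A\nabla u\cdot\nabla\zeta\,dx=\int_\Omega h\zeta\,dx\qquad\text{for all }\zeta\in H^1(\Omega). \tag{2}
$$

It satisfies $\|\nabla u\|_{L^2}\le C\|h\|_p$. Section 3 proves the following estimate.

**Proposition 2.** *The solution $u_h$ is $C^1$, and*

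$$
\|u_h\|_{\omega,\Omega}\le C\|h\|_p. \tag{3}
$$

Write $T=\nabla\varphi$, $\tilde T=\nabla\tilde\varphi$ and $\xi=\tilde\varphi-\varphi$. Strong convexity and (F1) give
$\kappa|x-y|\le|Tx-Ty|\le C|x-y|$ on $\Omega$.

**Step 1: the maps are close.** Lift an optimal coupling of $\nu$ and $\tilde\nu$, using the conditional laws of $\mu$ given $T$ and given $\tilde T$. This gives random variables $X,X'$, both of law $\mu$, with $\mathbb E|TX-\tilde TX'|^2=W^2$. By convexity,

$$
\varphi(X')\ge\varphi(X)+TX\cdot(X'-X)+\tfrac\kappa2|X'-X|^2,\qquad
\tilde\varphi(X)\ge\tilde\varphi(X')+\tilde TX'\cdot(X-X').
$$

Add these and take expectations. The potentials cancel, and Cauchy–Schwarz gives $\|X'-X\|_{L^2}\le2W/\kappa$. Therefore

$$
\|\nabla\xi\|_{L^2(\mu)}\le\|\tilde TX'-TX\|_{L^2}+\|TX-TX'\|_{L^2}\le CW. \tag{4}
$$

**Step 2: the test function.** Let $h\in L^p_0$ with $\|h\|_p\le1$. Put $u=u_h$ and $V=(\nabla^2\varphi)^{-1}\nabla u$. Take $x,y\in\Omega$ and set $t=|y-x|$. Integrating along a path from (F1) and using (3), we get

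$$
u(y)-u(x)=\nabla u(x)\cdot(y-x)+O(t\omega(t)),\qquad Ty-Tx=\nabla^2\varphi(x)(y-x)+O(t^2). \tag{5}
$$

It follows that

$$
|u(y)-u(x)-V(x)\cdot(Ty-Tx)|\le Ct\,\omega(t).
$$

By (3) we also have $|u|+|V|\le C$ and $|V(y)-V(x)|\le C\omega(t)$. Since $t\le|Ty-Tx|/\kappa$, we may apply (F3) on $E=T(\Omega)$. It gives $f$ with

$$
\|f\|_{\omega,\mathbb R^d}\le C,\qquad f\circ T=u,\qquad (\nabla f)\circ T=V.
$$

**Step 3: Taylor expansion and duality.** Taking $\zeta=\xi$ in (2) gives

$$
\int_\Omega h\xi\,dx=\int\nabla f(T)\cdot(\tilde T-T)\,d\mu .
$$

Since $\tilde T-T=\nabla\xi$, Taylor's formula gives

$$
|f(\tilde T)-f(T)-\nabla f(T)\cdot(\tilde T-T)|\le C|\nabla\xi|\,\omega(|\nabla\xi|).
$$

For $t\ge0$ and $\delta>0$, considering $t\le\delta$ and $t\ge\delta$ separately shows that

$$
t\,\omega(t)\le\delta\,\omega(\delta)\,(1+t^2/\delta^2). \tag{6}
$$

Apply (6) with $t=|\nabla\xi|$ and $\delta=W$, integrate against $\mu$, and use (4). (If $W=0$, then $\nabla\xi=0$.) We obtain

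$$
\Big|\int_\Omega h\xi\,dx-\int f\,d(\tilde\nu-\nu)\Big|\le CW\omega(W). \tag{7}
$$

Thus $\int_\Omega h\xi\,dx\le C\big(\|\tilde\nu-\nu\|_*+W\omega(W)\big)$. By Hahn–Banach, the supremum of the left side over our $h$ equals $\min_a\|\xi-a\|_{L^q(\Omega)}$. Since $\mu\le K$, Theorem 1 follows. ∎

## 3. Proof of Proposition 2

We begin with an estimate at a single point.

**Lemma 3.** *Let $U\in H^1(B_1)$ satisfy*

$$
\int_{B_1}(\nabla U-F)\cdot\nabla\zeta=\int_{B_1}g\zeta\qquad\text{for all }\zeta\in C_c^\infty(B_1), \tag{8}
$$

*where*

$$
|F(z)|\le L|z|\,|\nabla U(z)|\ \text{ a.e.},\qquad \|\nabla U\|_{L^2}+\|g\|_{L^p}\le L. \tag{9}
$$

*Then there is $b\in\mathbb R^d$ with $|b|\le C$ and $[\nabla U-b]_r\le C\omega(r)$ for $0<r\le1$. Here $C=C(d,p,L)$.*

*Proof.* Let $r=2^{-k}$, and let $b_k$ be the mean of $\nabla U$ on $B_r$. Put

$$
m_k=[\nabla U]_r,\qquad e_k=[\nabla U-b_k]_r=\min_b\,[\nabla U-b]_r .
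$$

On $B_r$ write $U=v+\zeta$, with $v$ harmonic and $\zeta\in H^1_0(B_r)$. Then $\nabla v$ and $\nabla\zeta$ are orthogonal in $L^2(B_r)$. By density we may test (8) with $\zeta$, which gives

$$
[\nabla\zeta]_r^2=\frac1{|B_r|}\int_{B_r}(F\cdot\nabla\zeta+g\zeta)\le C(r\,m_k+r^\gamma)\,[\nabla\zeta]_r .
$$

Here we used (9), Hölder's inequality, and the rescaled embedding $\|\zeta\|_{L^q(B_r)}\le Cr^{1+d/q}[\nabla\zeta]_r$. So

$$
\varepsilon_k:=[\nabla\zeta]_r\le C2^{-k\gamma}(1+m_k).
$$

Now apply (1) to $w=\nabla v$, and note that $[\nabla\zeta]_{r/2}\le2^{d/2}\varepsilon_k$. This gives two recursions:

$$
\begin{aligned}
m_{k+1}&\le[\nabla v]_r+C\varepsilon_k\le m_k+C\varepsilon_k,\\
e_{k+1}&\le[\nabla v-\nabla v(0)]_{r/2}+C\varepsilon_k\le\tfrac12[\nabla v-b_k]_r+C\varepsilon_k\le\tfrac12e_k+C\varepsilon_k .
\end{aligned}
$$

The first yields $1+m_k\le(1+m_0)\prod_{j\ge0}(1+C2^{-j\gamma})\le C$. Hence $\varepsilon_k\le C2^{-k\gamma}$, and the second yields

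$$
e_k\le C\,2^{-k}\sum_{j=0}^k2^{j(1-\gamma)}\le C\omega(2^{-k}).
$$

When $\gamma=1$ the sum equals $k+1$, which accounts for the logarithm in $\omega$.

Finally, $|b_k|\le m_k$ and $|b_{k+1}-b_k|\le2^{d/2}e_k$. So $b_k$ converges to some $b$ with $|b|\le C$, and

$$
|b-b_k|\le C\sum_{j\ge k}\omega(2^{-j})\le C\omega(2^{-k}).
$$

This proves the claim for dyadic $r$. For other $r$, compare with the next larger dyadic radius. ∎

*Proof of Proposition 2.* Assume $\|h\|_p\le1$, write $u=u_h$, and fix $x\in\Omega$. All constants below are independent of $x$.

**Flatten.** By compactness there are $r_0>0$ and a finite family of volume-preserving diffeomorphisms $\Psi$ of $\mathbb R^d$, both independent of $x$, with two properties. First, $D\Psi$ and its inverse are bounded and Lipschitz. Second, for some $\Psi$ in the family and some open half-space $\mathbb H_0$,

$$
\Omega\cap B_{r_0}(x)=\Psi(\mathbb H_0)\cap B_{r_0}(x).
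$$

Near the boundary, take $z\mapsto(z',z_d+\psi(z'))$ followed by a rigid motion, where $\psi$ is a compactly supported $C^{1,1}$ function whose graph locally describes $\partial\Omega$. If $B_{r_0}(x)\subset\Omega$, take the identity and any half-space containing that ball.

Let $z_0=\Psi^{-1}(x)$ and define

$$
\Phi(z)=\Psi\big(z_0+\rho\,D\Psi(z_0)^{-1}A(x)^{1/2}z\big),\qquad J=D\Phi .
$$

Here $\rho>0$ is independent of $x$ and small enough that $\Phi(B_1)\subset B_{r_0}(x)$. Then:

- $\Phi(0)=x$, $J(0)=\rho A(x)^{1/2}$, and $\det J$ is constant;
- $J$ and $J^{-1}$ are bounded by $C$ and $C$-Lipschitz;
- $B_1\cap\Phi^{-1}(\Omega)=B_1\cap\mathbb H$ for an open half-space $\mathbb H$ containing $0$.

On $B_1\cap\mathbb H$ put

$$
U=u\circ\Phi,\qquad g=\rho^2\,h\circ\Phi,\qquad \hat A=\rho^2J^{-1}(A\circ\Phi)J^{-\top},\qquad F=(I-\hat A)\nabla U .
$$

Since $\hat A$ is Lipschitz and $\hat A(0)=I$, the bounds (9) hold on $B_1\cap\mathbb H$ with $L\le C$. Changing variables in (2) gives

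$$
\int_{B_1\cap\mathbb H}(\nabla U-F)\cdot\nabla\eta=\int_{B_1\cap\mathbb H}g\eta \tag{10}
$$

for every smooth $\eta$ that vanishes near $\overline{\mathbb H}\setminus B_1$.

**Reflect.** Let $z\mapsto z^*$ be the reflection in $\partial\mathbb H$, and let $S$ be its linear part. Since $0\in\mathbb H$, of two mirror points the one in $\mathbb H$ is the closer to $0$. Thus every $z\in B_1\setminus\overline{\mathbb H}$ satisfies $|z^*|\le|z|$ and $z^*\in B_1\cap\mathbb H$. For such $z$ define

$$
U(z)=U(z^*),\qquad F(z)=SF(z^*),\qquad g(z)=g(z^*).
$$

The traces of $U$ on $\partial\mathbb H$ agree, so $U\in H^1(B_1)$. At the new points $\nabla U(z)=S\nabla U(z^*)$, and hence

$$
|F(z)|\le L|z^*|\,|\nabla U(z^*)|\le L|z|\,|\nabla U(z)|.
$$

So (9) holds on all of $B_1$, with $2L$ in place of $L$.

For $\zeta\in C_c^\infty(B_1)$, the function $\eta(z)=\zeta(z)+\zeta(z^*)$ is admissible in (10), because $|z^*|\ge|z|$ on $\overline{\mathbb H}$. Substituting $z\mapsto z^*$ in the terms containing $\zeta(z^*)$ turns (10) into (8). Lemma 3 therefore applies and gives a vector $b$.

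**Compare two points.** Put $G(x)=J(0)^{-\top}b$, so that $|G(x)|\le C$. Since $(\nabla u)\circ\Phi=J^{-\top}\nabla U$,

$$
|\nabla u(\Phi(z))-G(x)|\le C|\nabla U(z)-b|+C|z|\qquad\text{on }B_1\cap\mathbb H.
$$

As $\Phi^{-1}(B_r(x))\subset B_{Cr}$, Lemma 3 gives

$$
\|\nabla u-G(x)\|_{L^2(\Omega\cap B_r(x))}\le Cr^{d/2}\omega(r) \tag{11}
$$

for $r\le1/C$. For larger $r$, (11) follows from $\|\nabla u\|_{L^2}+|G(x)|\le C$.

Letting $r\to0$ in (11) shows that $G=\nabla u$ at Lebesgue points. Now take distinct $x,y\in\Omega$ and put $r=|x-y|$. The set $\Omega\cap B_r(x)$ lies in $B_{2r}(y)$ and has measure at least $r^d/C$. Applying (11) at $x$ and at $y$ on this set gives

$$
|G(x)-G(y)|\le C\omega(|x-y|).
$$

So $u$ is $C^1$, and $\nabla u=G$ has the required bound and modulus. Finally, $\sup|u|\le C$ by (F1) and $\int_\Omega u=0$. ∎

This completes the proof of Theorem 1.

## 4. Rates and the central limit theorem

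Let $\hat\nu_n$ be the empirical measure of $n\ge2$ independent samples from $\nu$. Let $\hat\varphi_n$ be a Brenier potential from $\mu$ to $\hat\nu_n$.

**Corollary 4.** *Under the assumptions of Section 1, the following hold.*

*(i) We have*

$$
\mathbb E\min_a\|\hat\varphi_n-\varphi-a\|_{L^1(\mu)}\le C\begin{cases}n^{-1/2},&d\le3,\\ n^{-1/2}(\log n)^2,&d=4,\\ n^{-2/d}\log n,&d\ge5.\end{cases}
$$

*(ii) Let $d\le3$ and $\max\{d,\frac{2d}{4-d}\}<p<\infty$. Then $\sqrt n(\hat\varphi_n-\varphi)$ converges in law in $L^q(\Omega)/\mathbb R$ to a centred Gaussian element $Z$, with*

$$
\operatorname{Var}\int_\Omega hZ\,dx=\operatorname{Var}_\mu(u_h)>0\qquad\text{for all } h\in L^p_0\setminus\{0\}.
$$

This contains [GMS, Theorem 2.4], where the powers of $\log n$ are $5/2$ for $d=4$ and $1+2/d$ for $d\ge5$.

The proof uses a standard multiscale decomposition, going back to Dudley [Du]. It also uses Peyre's inequality [Pe, Theorem 1]: for probability measures $\mu,\bar\mu$ on $\mathbb R^d$,

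$$
W_2(\bar\mu,\mu)\le2\sup\Big\{\Big|\int\chi\,d(\bar\mu-\mu)\Big|:\ \chi\in C^1(\mathbb R^d),\ \|\nabla\chi\|_{L^2(\mu)}\le1\Big\}. \tag{12}
$$

*Proof.* The measure $\hat\mu_n=(T^{-1})_\#\hat\nu_n$ is an empirical measure of $\mu$. Put $\sigma_n=\hat\mu_n-\mu$ and $W=W_2(\hat\nu_n,\nu)$. Below, $h$ ranges over the unit ball of $L^p_0$. Since $f\circ T=u_h$, inequality (7) reads

$$
\sup_h\Big|\int_\Omega h(\hat\varphi_n-\varphi)\,dx-\sigma_n(u_h)\Big|\le CW\omega(W). \tag{13}
$$

For $j\ge0$, let $\mathcal V_j\subset L^2(\mu)$ consist of the functions that are affine on each dyadic cube of side $2^{-j}$. Let $N_j$ be the norm of the functional $\sigma_n$ on $\mathcal V_j$. Expanding in an orthonormal basis gives

$$
\mathbb E N_j^2\le\frac{\dim\mathcal V_j}{n}\le\frac{C2^{jd}}{n}. \tag{14}
$$

Choose $\ell$ with $2^\ell\le n^{1/d}<2^{\ell+1}$.

**The remainder.** Let $\Pi_j$ be conditional expectation under $\mu$ given the cubes of side $2^{-j}$. Put $\bar\mu=\sum_Q\hat\mu_n(Q)\,\mu(\cdot\mid Q)$, summing over the cubes of side $2^{-\ell}$ that have positive $\mu$-measure. Then

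$$
W_2(\hat\mu_n,\bar\mu)\le C2^{-\ell},\qquad \int\chi\,d(\bar\mu-\mu)=\sigma_n(\Pi_\ell\chi).
$$

Take $\chi$ as in (12), normalized to have mean zero on $\Omega$. Its restriction to $\Omega$ has an extension of $H^1(\mathbb R^d)$ norm at most $C$. Poincaré's inequality on each cube then gives $\|\chi-\Pi_j\chi\|_{L^2(\mu)}\le C2^{-j}$. Telescoping over $j$, and using (12) and the Lipschitz bound on $T$, we get

$$
W\le CW_2(\hat\mu_n,\mu)\le C2^{-\ell}+C\sum_{j=0}^\ell2^{-j}N_j .
$$

By (14), $(\mathbb EW^2)^{1/2}\le C\delta_n$, where $\delta_n=n^{-1/2}\log n$ for $d\le2$ and $\delta_n=n^{-1/d}$ for $d\ge3$. By (6),

$$
\mathbb E[W\omega(W)]\le C\delta_n\,\omega(\delta_n). \tag{15}
$$

**The linear term.** In each cube meeting $\Omega$, fix a point of $\Omega$. Let $P_ju\in\mathcal V_j$ be given on each cube of side $2^{-j}$ by the first-order Taylor polynomial of $u$ at that point. By (5),

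$$
\sup_\Omega|u_h-P_ju_h|\le Ca_j,\qquad a_j:=2^{-j}\omega(2^{-j}).
$$

Telescoping and (14) give

$$
\mathbb E\sup_h|\sigma_n(u_h)|\le Ca_\ell+Cn^{-1/2}\sum_{j=0}^\ell2^{jd/2}a_j .
$$

For $p=\infty$ we have $a_j\le(j+1)4^{-j}$ and $\delta_n\omega(\delta_n)\le C\delta_n^2\log n$. Together with (13) and (15), this proves (i).

**The limit.** The hypothesis of (ii) gives $\gamma>0$ and $1+\gamma>d/2$. Since $d\le3$, it follows that $\sqrt n\,\delta_n^{1+\gamma}\to0$. Identify $L^q(\Omega)/\mathbb R$ with the dual of $L^p_0$. By (13) and (15), it suffices to find the limit of

$$
Z_n:h\mapsto\sqrt n\,\sigma_n(u_h).
$$

For fixed $k$, the functionals $Z_{n,k}:h\mapsto\sqrt n\,\sigma_n(P_ku_h)$ lie in a fixed finite-dimensional space and have expected norms bounded in $n$. They therefore form a tight sequence. Moreover,

$$
\sup_n\mathbb E\|Z_n-Z_{n,k}\|\le C\sum_{j>k}2^{j(d/2-1-\gamma)}\longrightarrow0\qquad(k\to\infty).
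$$

Hence $(Z_n)$ is tight. By the scalar central limit theorem, $Z_n(h)$ converges in law to $N(0,\operatorname{Var}_\mu u_h)$ for each $h$. This identifies the limit, since $L^q(\Omega)/\mathbb R$ is separable with dual $L^p_0$. Finally, by (2), $u_h$ is constant only if $h=0$. ∎
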